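\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\BPQ}{\mathcal{QB}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\qwt}{\mathrm{qwt}}
\newcommand{\wt}{\mathrm{wt}}

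\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\title[PBW filtrations of orthogonal Weyl modules]{PBW filtrations of orthogonal Weyl modules and nonsymmetric Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Cherednik-Orr conjecture for all multiples of fundamental weights of the orthogonal Lie algebras: the nonsymmetric Macdonald polynomial at $t=\infty$ is the PBW-twisted character of the local Weyl module. This follows from a parabolic identity, which holds for every dominant weight with at most $k$ rows. It expresses the character of the PBW filtration along the stabilizer of an isotropic $k$-plane as a sum over quantum alcove paths. For an arbitrary simple Lie algebra we show that such an identity is equivalent to the equality of two rational numbers. In the orthogonal case these numbers are computed by branching to $\fso_{2k}$.
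\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Cherednik-Orr conjecture}
Let $\fg$ be a simple Lie algebra and $\la$ a dominant weight. The local Weyl module $W(\la)$ of the current algebra $\fg[z]$ is graded by degree in $z$, and its character is a nonsymmetric Macdonald polynomial at $t=0$. It also carries the PBW filtration, so that $\gr W(\la)$ has a character in which $q$ records the degree in $z$ and $p$ the PBW degree. Cherednik and Orr \cite[Conj.~2.7]{CO} conjectured that this filtration accounts for the opposite specialization:
\begin{align}\label{E:CO}
E_{-\la}(X^{-1};q^{-1};\infty)=\ch\gr W(\la)\big|_{p=q}.
\end{align}
Their conjecture concerns dual untwisted affine root systems. We work with untwisted ones, as in \cite{FM2}; the two settings coincide in simply-laced type.

Orr and Shimozono \cite{OS} derived from the Ram-Yip formula \cite{RY} an expression for the left side of \eqref{E:CO} in terms of quantum alcove paths, and so proved that its coefficients are nonnegative. Feigin and Makedonskyi \cite{FM2} and Naito, Nomoto, and Sagaki \cite{NNS} then realized it as a character, but of a module other than $\gr W(\la)$. As for \eqref{E:CO} itself, Cherednik and Feigin \cite{CF} studied the extremal weight spaces. Feigin and Makedonskyi proved it in type $A$ for multiples of a fundamental weight and for combinations of the first and last fundamental weights \cite{FM1}, and in any type for multiples of a cominuscule fundamental weight \cite{FM2}. The PBW filtration of the level one principal subspace, which is a limit of Weyl modules, is studied in type $D$ in \cite{LM} \cite{Nahm}.

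In the cominuscule case $W(\la)$ is generated under an abelian Lie algebra, and the PBW degree of a vector is determined by its weight. In types $B_n$ and $D_n$ this covers at most three nodes of the Dynkin diagram. We prove \eqref{E:CO} for the multiples of every fundamental weight in these types (Corollary \ref{C:CO}).

We obtain this from an identity for a larger set of weights. Every parabolic subalgebra of $\fg$ defines a PBW filtration, in which only the root vectors outside the Levi factor are counted. Take the stabilizer of an isotropic $k$-plane in $\fso_N$, and any dominant $\la$ with at most $k$ rows. Theorem \ref{T:main} says that the twisted character of this filtration is the Orr-Shimozono sum over quantum alcove paths which start at the longest minimal coset representative. We do not prove \eqref{E:CO} for arbitrary weights of $\fso_N$; see Remark \ref{R:open}.

No PBW basis is constructed. We show in \S\ref{S:mean} that, in any type, the two sides of the identity satisfy an inequality, so that it is enough to compare their mean degrees. In \S\ref{S:orth} the mean PBW degree is expressed through the restriction of $W(\la)$ to $\fso_{2k}[z]$. This restriction is analyzed in \S\ref{S:branch}, following the approach of Chari and Loktev \cite{CL} to branching in type $A$ and using Naoi's presentation of fusion products \cite{N2}.

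\section{Current algebras}

\subsection{Notation}
Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be a complex simple Lie algebra with simple roots $\al_i$, fundamental weights $\omega_i$, and negative root vectors $f_\al$. Write $f_i=f_{\al_i}$, and write $xz^a$ for $x\otimes z^a\in\fg[z]$. A \emph{highest vector} in a $\fg[z]$-module is a weight vector killed by $\fn_+[z]$ and $z\fh[z]$.

For a finite-dimensional graded space $M=\bigoplus_a M[a]$ let
\begin{align*}
\Sigma(M)=\sum_a a\dim M[a],\qquad \av(M)=\Sigma(M)/\dim M.
\end{align*}

\subsection{Fusion products}
Let $M_1,\dotsc,M_m$ be finite-dimensional graded $\fg[z]$-modules generated by highest vectors $v_a$ of degree zero, and let $c_1,\dotsc,c_m\in\C$ be distinct. Let $xf(z)$ act on $M_a$ as $xf(z+c_a)$. Then $\bigotimes_aM_a$ is generated by $v=\bigotimes_av_a$, so it is filtered by degree in $z$. The associated graded module is the fusion product $M_1*\dotsm*M_m$ \cite{FeL}.

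Let $\KR(i,\ell)$ be the graded Kirillov-Reshetikhin module of highest weight $\ell\omega_i$ \cite{CM}. In type $A$, and at the spin nodes of type $D$, it is irreducible over $\fg$. Put $f_i(w)=\sum_{a\ge0}(f_iz^a)w^{-a-1}$.

\begin{thm}\label{T:Naoi} \cite{N2}
The module $\KR(i_1,\ell_1)*\dotsm*\KR(i_m,\ell_m)$ is generated by a highest vector $v$ of weight $\sum_a\ell_a\omega_{i_a}$, subject only to the following relations. For all $i$ and all $r\ge1$,
\begin{align}\label{E:Naoi}
w^{\sum_{a:\,i_a=i}\min(r,\ell_a)}\,f_i(w)^r\,v\quad\text{contains no negative power of $w$.}
\end{align}
\end{thm}

\begin{rem}\label{R:npres}
For fixed $i$, the relations \eqref{E:Naoi} define a fusion product for $\fsl_2[z]$. Write it as $U(f_i\C[z])/I_i$. In the module freely generated by the highest vector $v$, the space $I_iv$ is stable under $(\fh\oplus\fn_+)[z]$. Hence the module in Theorem \ref{T:Naoi} is $U(\fn_-[z])/\sum_iU(\fn_-[z])I_i$.
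\end{rem}

\subsection{Weyl modules}
The local Weyl module $W(\la)$ is the largest finite-dimensional $\fg[z]$-module generated by a highest vector $v$ of weight $\la$ \cite{CP}. If $\la=\sum_a\omega_{i_a}$, it is the fusion product of the modules $\KR(i_a,1)$ \cite{CL} \cite{FoL} \cite{N1}. In particular
\begin{align}\label{E:dimW}
\dim W(\la+\mu)=\dim W(\la)\dim W(\mu).
\end{align}

\subsection{Parabolic PBW filtrations}
Let $\fg_0$ be a standard Levi subalgebra, and let $\fu\subset\fn_-$ be the span of the $f_\al$ outside $\fg_0$. Define
\begin{align}\label{E:PBW}
F_d=U_{\le d}(\fu[z])\,U(\fg_0[z])\,v\subset W(\la),
\end{align}
where $U_{\le d}$ is the span of the products of at most $d$ elements. These subspaces are graded and $\fg_0$-stable, and they exhaust $W(\la)$. Let
\begin{align*}
\ch\gr W(\la)=\sum_{\mu,a,d}\dim (F_d/F_{d-1})[a]_\mu\,X^\mu q^ap^d.
\end{align*}
Denote by $\delta(\la)$ the mean of $d$ on $\bigoplus_dF_d/F_{d-1}$.

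\begin{rem}\label{R:usual}
If $\la$ vanishes on the coroots of $\fg_0$ then $U(\fg_0[z])v=\C v$. In this case $F_d=U_{\le d}(\fn_-[z])v$ is the usual PBW filtration, the one appearing in \eqref{E:CO}.
\end{rem}

\subsection{Generalized Weyl modules}
Let $\fu_+\subset\fn_+$ be opposite to $\fu$, and let
\begin{align*}
\cI=(\fn_-\cap\fg_0)\oplus\fu_+\oplus z\fg[z].
\end{align*}
For a positive root $\al$, let $n_\al=1$ if $f_\al\in\fu$ and $n_\al=0$ otherwise. Let $B(\la)$ be the graded $\cI$-module generated by a vector $v$ of weight $\la$, with relations
\begin{align}\label{E:B}
\bigl(\cI\cap(\fh\oplus\fn_+)[z]\bigr)v=0,\qquad (f_\al z^{n_\al})^{\langle\al^\vee,\la\rangle+1}v=0\quad\text{for $\al>0$.}
\end{align}

Let $w_0$ and $w_0'$ be the long elements of the Weyl groups of $\fg$ and $\fg_0$, and put $u=w_0w_0'$. The inversions of $u$ are the roots of $\fu_+$. Therefore $B(\la)$ is the generalized Weyl module $W_{-u\la}$ of \cite{FM2}, twisted by $u$ and by the Chevalley involution.

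Let $\BPQ(u;t_{-\la})$ be the set of quantum alcove paths of \cite[\S4.2]{OS}, with its statistics $\wt$ and $\qwt$. Their generating function is the limit at $t=0$ of a normalization of $T_uE_{-\la}$ \cite[Cor.~4.4]{OS}. We use these paths only through the following result.

\begin{thm}\label{T:FM} \cite[Thms.~A and B]{FM2}
We have $\dim B(\la)=\dim W(\la)$ and
\begin{align*}
\ch B(\la)=\sum_{\pi\in\BPQ(u;t_{-\la})}X^{-u^{-1}\wt(\pi)}q^{\deg(\qwt(\pi))}.
\end{align*}
If $w_0'\la=\la$, so that $u\la=w_0\la$, then $\ch B(\la)=w_0'E_{-\la}(X^{-1};q^{-1};\infty)$.
\end{thm}

\subsection{Lattices}\label{SS:lattices}
We shall let the parameters of a fusion product vary, as in \cite{DF}. Let $R=\C[z_1,\dotsc,z_m]$, with homogeneous maximal ideal $R_+$. Let $\bT=R\otimes\bigotimes_aM_a$, where $xf(z)$ acts on the $a$-th factor as $xf(z+z_a)$. For $\fa=\fg[z]$ or $\fa=\cI$, define the graded $R$-module
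\begin{align*}
\bL_\fa=R\,U(\fa)\,v\subset\bT.
\end{align*}
It has the following properties.
\begin{enumerate}
\item[(L1)] Let $S\subset\{1,\dotsc,m\}$. After inverting $z_a-z_b$ for all $a\in S$ and $b\notin S$, the module $\bL_\fa$ is the tensor product of the corresponding modules for $S$ and for its complement.
\item[(L2)] After inverting $z_1\dotsm z_m$ we have $\bL_\cI=\bL_{\fg[z]}$. If $m=1$ then $\bL_{\fg[z]}=\bT$.
\item[(L3)] Suppose that $\bL_\fa/R_+\bL_\fa$ is a quotient of a graded module $M$ of dimension $\prod_a\dim M_a$. Then $\bL_\fa\cong R\otimes M$ as a graded $R$-module.
\end{enumerate}
Indeed, $\fa$ is a $\C[z]$-submodule of $\fg[z]$, and the action factors through the ring $R[z]/\prod_a(z-z_a)^n$ for large $n$. The Chinese remainder theorem gives (L1). In this ring $z$ is a unit once the $z_a$ are, which gives the first part of (L2); the second part holds because $M_1$ is cyclic. It follows that $\bL_\fa$ has rank $\prod_a\dim M_a$, and (L3) is then the graded Nakayama lemma.

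\section{Mean degrees}\label{S:mean}
Define
\begin{align*}
\Delta(\la)=\av(B(\la))-\av(W(\la)).
\end{align*}
In \S\ref{SS:ineq} and \S\ref{SS:add} both $\fg$ and $\fg_0$ are arbitrary.

\subsection{An inequality}\label{SS:ineq}
For $\ve\in\C$ and $D\ge0$, let $G^\ve_D\subset W(\la)$ be the span of the vectors
\begin{align}\label{E:G}
\bigl(y_1(1+\ve z)z^{a_1}\bigr)\dotsm\bigl(y_r(1+\ve z)z^{a_r}\bigr)(x_1z^{a'_1})\dotsm(x_sz^{a'_s})\,v
\end{align}
with $y_i\in\fu$, $x_i\in\fn_-\cap\fg_0$, and $r+\sum_ia_i+\sum_ia'_i\le D$. The graded character of the filtration $G^0$ is $\ch\gr W(\la)|_{p=q}$.

\begin{lem}\label{L:G}
For $\ve\ne0$ the graded character of the filtration $G^\ve$ is $\ch B(\la)$.
\end{lem}
\begin{proof}
Let $\cI$ act on $W(\la)$ through the substitution $z\mapsto1+\ve z$. Since $1+\ve z$ is invertible modulo any power of $z$, the vector $v$ is cyclic for this action. The algebra $(\fh\oplus\fn_+)[z]$ acts on $v$ by scalars. So by the PBW theorem, $G^\ve$ is the filtration induced by the grading of $U(\cI)$. The first relation in \eqref{E:B} holds in the associated graded module, and the second holds for reasons of weight. That module is therefore a quotient of $B(\la)$, and it has the same dimension by Theorem \ref{T:FM}.
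\end{proof}

\begin{prop}\label{P:criterion}
We have $\delta(\la)\ge\Delta(\la)$, with equality if and only if
\begin{align*}
\ch\gr W(\la)\big|_{p=q}=\ch B(\la).
\end{align*}
\end{prop}
\begin{proof}
The vectors \eqref{E:G} are polynomial in $\ve$, and by Lemma \ref{L:G} the dimension of each weight space of $G^\ve_D$ is constant for $\ve\ne0$. By semicontinuity of rank,
\begin{align}\label{E:semi}
\dim(G^0_D)_\mu\le\dim(G^1_D)_\mu\qquad\text{for all $D$ and $\mu$.}
\end{align}
The mean degree of $G^\ve$ is $\sum_{D\ge0}(1-\dim G^\ve_D/\dim W(\la))$. It equals $\av(W(\la))+\delta(\la)$ for $\ve=0$ and $\av(B(\la))$ for $\ve=1$. Thus $\delta(\la)\ge\Delta(\la)$, with equality exactly when every inequality \eqref{E:semi} is an equality.
\end{proof}

\subsection{Additivity}\label{SS:add}

\begin{prop}\label{P:add}
For dominant weights $\la$ and $\mu$ we have $\Delta(\la+\mu)=\Delta(\la)+\Delta(\mu)$.
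\end{prop}
\begin{proof}
Apply \S\ref{SS:lattices} to $M_1=W(\la)$ and $M_2=W(\mu)$. Since $z\fh[z]v\subset R_+v$, the reductions of $\bL_{\fg[z]}$ and $\bL_\cI$ modulo $R_+$ are quotients of $W(\la+\mu)$ and $B(\la+\mu)$. By \eqref{E:dimW}, Theorem \ref{T:FM}, and (L3), both lattices are free of rank $n=\dim W(\la+\mu)$. Moreover the determinant of the inclusion $\bL_\cI\subset\bL_{\fg[z]}$ is homogeneous of degree $n\Delta(\la+\mu)$. By (L2) it is a monomial in $z_1,z_2$.

The same argument for the single module $W(\la)$ gives the determinant $z_1^{\dim W(\la)\,\Delta(\la)}$, up to a scalar. So by (L1), the exponent of $z_1$ in our monomial is $n\Delta(\la)$. Similarly the exponent of $z_2$ is $n\Delta(\mu)$.
\end{proof}

\subsection{Fusion products in type $A$}

\begin{lem}\label{L:pairs}
For Kirillov-Reshetikhin modules $T_1,\dotsc,T_m$ of type $A$,
\begin{align*}
\av(T_1*\dotsm*T_m)=\sum_{a<b}\av(T_a*T_b).
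\end{align*}
\end{lem}
\begin{proof}
Apply \S\ref{SS:lattices} to $M_a=T_a=\KR(i_a,\ell_a)$. The series $f_i(w)$ acts on $\bT$ as $\sum_af_i^{(a)}/(w-z_a)$, where $f_i^{(a)}$ is the action of $f_i$ on the $a$-th factor. Hence
\begin{align*}
\prod_{a:\,i_a=i}(w-z_a)^{\min(r,\ell_a)}\,f_i(w)^rv
\end{align*}
is a polynomial in $w$, and \eqref{E:Naoi} holds in $\bL_{\fg[z]}/R_+\bL_{\fg[z]}$. By Theorem \ref{T:Naoi} and (L3), $\bL_{\fg[z]}$ is free and its inclusion in $\bT$ has determinant of degree $\Sigma(T_1*\dotsm*T_m)$. By (L1) and (L2) this determinant is a product of powers of the $z_a-z_b$. By (L1) and the case $m=2$, the exponent of $z_a-z_b$ is $\av(T_a*T_b)\prod_c\dim T_c$.
\end{proof}

Write partitions for the corresponding Schur functors, and let $[i,i']$ be the partition with columns of lengths $i\ge i'$.

\begin{lem}\label{L:two}
For $i\ge i'\ge1$ and $r\ge r'\ge1$ the graded characters in type $A$ are
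\begin{gather*}
\Lambda^i*\Lambda^{i'}=\sum_{s=0}^{i'}q^s\,[i+s,i'-s],\qquad
S^r*S^{r'}=\sum_{s=0}^{r'}q^s\,(r+r'-s,s),\\
S^r*\Lambda^i=(r+1,1^{i-1})+q\,(r,1^i).
\end{gather*}
\end{lem}
\begin{proof}
At $q=1$ these are Pieri rules. In each case the exponent of $q$ is the number of cells below the last row of the taller factor, and there is one constituent for each value of this number up to its maximum. Tensoring with the adjoint representation moves at most one cell. So the $s$-th step of the fusion filtration contains only constituents with exponent at most $s$. The filtration increases strictly until it is exhausted, so its $s$-th step contains all of them.
\end{proof}

\section{Orthogonal types}\label{S:orth}

\subsection{The grading}
From now on $\fg=\fso(V)\cong\Lambda^2V$, where $\dim V=N$, and $k$ is an integer with $2\le k<N/2$. Let $e_{\pm i}\in V$ have weight $\pm\ep_i$. Write $V=V_1\oplus V_2$, where $V_1$ is spanned by $e_{\pm1},\dotsc,e_{\pm k}$ and $V_2=V_1^\perp$. Define $h\in\fh$ by $\ep_i(h)=1$ for $i\le k$ and $\ep_i(h)=0$ for $i>k$. Its eigenspaces give a grading
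\begin{align*}
\fg=\fg_{-2}\oplus\fg_{-1}\oplus\fg_0\oplus\fg_1\oplus\fg_2,\qquad\fg_0=\fgl_k\oplus\fso(V_2).
\end{align*}
We use this Levi subalgebra in \eqref{E:PBW}, so that $\fu=\fg_{-1}\oplus\fg_{-2}$. Let
\begin{align*}
\fk=\fso(V_1)=\fg_{-2}\oplus\fgl_k\oplus\fg_2.
\end{align*}
As a $\fk$-module $\Lambda^kV_1=\Lambda_+\oplus\Lambda_-$, where $\Lambda_\pm$ is irreducible of highest weight $\ep_1+\dotsm+\ep_{k-1}\pm\ep_k$. Put $\varpi_j=\ep_1+\dotsm+\ep_j$.

\subsection{The invariant $\tau$}
Let $Q$ be a finite-dimensional $\fk[z]$-module, with $h$-eigenspaces $Q_c$. Let
\begin{align*}
Q^{\ge b}=U(\fg_{-2}[z])\bigoplus_{c\ge b}Q_c
\end{align*}
be the submodule generated by the eigenspaces with $c\ge b$. Define $Q^{>b}$ similarly, and put
\begin{align*}
\tau(Q)=\sum_bb\,\dim(Q^{\ge b}/Q^{>b}).
\end{align*}

\begin{lem}\label{L:super}
For a submodule $Q'\subset Q$ we have $\tau(Q)\ge\tau(Q')+\tau(Q/Q')$.
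\end{lem}
\begin{proof}
The module $Q^{\ge b}$ contains $Q'^{\ge b}$ and maps onto $(Q/Q')^{\ge b}$. So its dimension is at least the sum of theirs, for every $b$. Now sum by parts.
\end{proof}

\begin{lem}\label{L:delta}
For every dominant weight $\la$,
\begin{align*}
\delta(\la)=\la(h)-\frac{\tau(W(\la))}{2\dim W(\la)}.
\end{align*}
\end{lem}
\begin{proof}
Write $W=W(\la)$. By the PBW theorem, $F_d\cap W_c$ is the sum of the spaces $\fg_{-2}[z]^s\,\fg_{-1}[z]^r\,U(\fg_0[z])v$ with $2s+r=\la(h)-c$ and $s+r\le d$. The last condition says that $s\ge\la(h)-c-d$. Hence
\begin{align*}
F_d\cap W_c=\sum_{s\ge\la(h)-c-d}\fg_{-2}[z]^s\,W_{c+2s}=W^{\ge2\la(h)-c-2d}\cap W_c.
\end{align*}
So $(W^{\ge b}/W^{>b})_c$ has PBW degree $\la(h)-(b+c)/2$. The mean of $c$ on $W$ is zero.
\end{proof}

\subsection{Columns}\label{SS:columns}
For any quadratic space $V'$ let
\begin{align*}
C_j(V')=\bigoplus_{a\ge0}\Lambda^{j-2a}V',
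\end{align*}
with the $a$-th summand in degree $a$. We make $C_j(V)$ a graded $\fg[z]$-module as follows. An element $x\in\fg=\Lambda^2V$ acts in the usual way, $xz$ acts by contraction with $x$, and $z^2\fg[z]$ acts by zero. For $j\le k$ the summands are irreducible, and $C_j(V)$ is generated by the highest vector $e_1\wedge\dotsm\wedge e_j$. By the known dimensions \cite{CM} it is $W(\varpi_j)$, except that for $N=2k+1$ we have $C_k(V)\cong\KR(k,2)$.

By a \emph{column} we mean a module $C_j(V)$ with $j\le k$ or, when $N=2k+1$, the spin module $W(\omega_k)$. Each column carries a diagonalizable operator $\beta$ which commutes with $h$ and preserves degrees.
\begin{itemize}
\item On the summand $\Lambda^iV_1\otimes\Lambda^rV_2$ of $C_j(V)$ it is $j-r$, with one exception: on $\Lambda_-\subset C_k(V)$ it is $k-2$.
\item On the spin module it is $k/2$ on the half-spin module of $\fk$ containing the highest vector, and $k/2-1$ on the other half-spin module.
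\end{itemize}
On a tensor product of columns let $\beta$ be the sum of these operators. Let $\bar\beta(C)=\tr(\beta|C)/\dim C$.

\begin{ex}\label{X:D4}
Let $N=8$ and $k=j=2$. Then $C_2(V)=\fso_8\oplus\C$, and $\beta$ has eigenvalues $2,1,0$ with multiplicities $4,16,9$. Thus $\bar\beta=24/29$.
\end{ex}

\begin{lem}\label{L:column}
If the column $C$ is the Weyl module $W(\varpi)$, then
\begin{align*}
\Delta(\varpi)\ge\varpi(h)-\bar\beta(C)/2.
\end{align*}
\end{lem}
\begin{proof}
The following hold on $C$.
\begin{enumerate}
\item $\fg_0\oplus\fg_{-2}$ preserves the eigenvalue of $\beta$, and $(\fg_0\oplus\fg_{-2})z$ does not lower it.
\item $\fg_{-1}$ lowers it by at most $1$, and $\fg_{-1}z$ raises it by $1$.
\end{enumerate}
This is clear for the spin module, on which $z\fg[z]$ acts by zero. For $C_j(V)$, note that a contraction never increases $r$ and that its image has no component in $\Lambda_-$. Contraction with an element of $\fg_{-1}$ lowers $r$ by one. An element of $\fg_{-1}$ itself changes $r$ by $\pm1$, and it reaches $\Lambda_-$ only from $r=1$, where $\beta=k-1$.

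Grade $C$ by the degree in $z$ plus the eigenvalue of $\varpi(h)-(\beta+h)/2$. Let $G'_D$ be the span of the components of degree at most $D$. The highest vector $v$ lies in $G'_0$. By (1) and (2), the operators $\fg_0z^a$ raise the new degree by at most $a$, the operators $\fg_{-2}z^a$ by at most $a+1$, and both $\fg_{-1}$ and $\fg_{-1}z$ by at most $1$.

Let $g=\exp(hz/2)$, acting on $C$. It fixes $v$ and commutes with $\fg_0[z]$. Since $z^2\fg[z]$ acts by zero,
\begin{align*}
g\,\bigl(y(1+z)z^a\bigr)\,g^{-1}=
\begin{cases}
yz^a&\text{if $y\in\fg_{-2}$}\\
y(1+z/2)z^a&\text{if $y\in\fg_{-1}$.}
\end{cases}
\end{align*}
In both cases this operator raises the new degree by at most $a+1$. By \eqref{E:G} we get $g\,G^1_D\subset G'_D$. So the mean degree of $G^1$ is at least that of $G'$. The first is $\av(B(\varpi))$ by Lemma \ref{L:G}, and the second is $\av(C)+\varpi(h)-\bar\beta(C)/2$.
\end{proof}

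\section{Branching}\label{S:branch}
We bound $\tau(W(\la))$ from below by restricting from $\fso_N$ to $\fso_{2k}$, one dimension at a time.

\subsection{From $\fso_N$ to $\fso_{N-1}$}
Let $\cF(V)$ be the exterior algebra on copies $V^{(1)},V^{(2)},\dotsc$ of $V$, where $V^{(a)}$ has energy $a-1/2$. This is the level one fermionic module of the affine Lie algebra of $\fg$ \cite{Fr}. Let $\la$ be a partition with at most $k$ rows and with column lengths $j_1\ge\dotsm\ge j_m$. The vector
\begin{align*}
v_\la=\bigwedge_{i\le k}\,\bigwedge_{a\le\la_i}e_i^{(a)}
\end{align*}
is extremal, and $D_N(\la)=U(\fg[z])v_\la$ is a level one Demazure module. By Fourier and Littelmann \cite{FoL},
\begin{align}\label{E:FoL}
D_N(\la)\cong C_{j_1}(V)*\dotsm*C_{j_m}(V).
\end{align}
In particular $D_N(\la)\cong W(\la)$ if $N\ge2k+2$.

For $A\subset\{1,\dotsc,m\}$, let $\la^A$ be the partition whose column lengths are $j_a-1$ for $a\in A$ and $j_a$ for $a\notin A$.

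\begin{prop}\label{P:fermion}
Let $N\ge2k+2$, and write $V=V'\oplus\C e_0$ orthogonally, with $e_0\in V_2$. Then $D_N(\la)$ has a filtration by $\fso(V')[z]$-submodules whose subquotients are the modules $D_{N-1}(\la^A)$, one for each $A$.
\end{prop}
\begin{proof}
We have $\cF(V)=\cF(V')\otimes\cF(\C e_0)$, and $\fso(V')[z]$ acts on the first factor. Grade the second factor by the pair (exterior degree, energy), and order these pairs lexicographically. This induces a filtration of $D_N(\la)$ by $\fso(V')[z]$-submodules. Its associated graded module is the span $D'\subset\cF(V)$ of the leading terms of elements of $D_N(\la)$.

We claim that $D'$ contains $v_{\la^A}\otimes\xi_A$, where $\xi_A=\bigwedge_{a\in A}e_0^{(a)}$. Let $A_j=\{a\in A\mid j_a=j\}$ and $l_j=|A_j|$, so that $\la^A_j=\la_j-l_j$. Let $x_j\in\fg$ be the multiple of $e_0\wedge e_{-j}$ which sends $e_j$ to $e_0$. For $n\ge0$ the element $x_jz^n$ acts as
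\begin{align}\label{E:raise}
\sum_{a\ge1}e_0^{(a)}\,\frac{\partial}{\partial e_j^{(a+n)}}
\end{align}
plus terms which lower the exterior degree in $\cF(\C e_0)$.

For a symmetric polynomial $\phi$ in $l$ variables, define $x_j(\phi)\in U(\fg[z])$ by the linear substitution
\begin{align}\label{E:xphi}
y_1^{n_1}\dotsm y_l^{n_l}\mapsto(x_jz^{n_1})\dotsm(x_jz^{n_l}).
\end{align}
Consider $\prod_jx_j(\phi_j)\,v_\la$, where $\phi_j$ is homogeneous in $l_j$ variables. Its part of exterior degree $|A|$ in $\cF(\C e_0)$ is computed from \eqref{E:raise} alone. Each term in this part removes $l_j$ of the factors $e_j^{(a)}$, for every $j$. All terms have the same total energy. So the energy in $\cF(\C e_0)$ is greatest when the factors with the largest $a$ are removed, and then the vector left in $\cF(V')$ is $v_{\la^A}$.

Up to a nonzero scalar, the coefficient of $v_{\la^A}$ is $\bigwedge_j\xi_j$, where $\xi_j$ is described as follows. Identify $y^n$ with $e_0^{(\la_j-n)}$ for $n<\la_j$ and with zero for $n\ge\la_j$. Then $\xi_j$ is the alternating polynomial $\phi_j\prod_{i<i'}(y_i-y_{i'})$. Since $A_j\subset\{1,\dotsc,\la_j\}$, a suitable Schur polynomial $\phi_j$ gives $\xi_j=\pm\xi_{A_j}$. The sets $A_j$ are disjoint, so the claim follows.

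Thus $D'$ contains $\bigoplus_AD_{N-1}(\la^A)\otimes\xi_A$. The two have the same dimension, by \eqref{E:FoL} and the decomposition
\begin{align}\label{E:Pascal}
C_j(V)=C_j(V')\oplus\bigl(C_{j-1}(V')\wedge e_0\bigr).
\end{align}
Hence they are equal.
\end{proof}

\begin{rem}
This argument does not apply for $N=2k+1$, because $C_k(V_1)$ is not generated by one highest vector. The last step is instead reduced to type $A$.
\end{rem}

\subsection{From $\fsl_{k+1}$ to $\fsl_k$}\label{SS:A}
Fix $\ell\in\{1,2\}$ and integers $1\le j_1,\dotsc,j_m\le k$. Define modules for $\fsl_{k+1}[z]$ by
\begin{align*}
T_a=\begin{cases}
\KR(j_a,1)=\Lambda^{j_a}\C^{k+1}&\text{if $j_a<k$}\\
\KR(k,\ell)=S^\ell(\C^{k+1})^*&\text{if $j_a=k$.}
\end{cases}
\end{align*}
Let $\fl\cong\fgl_k$ be the Levi subalgebra obtained by deleting the node $k$. Write $T_a=\bigoplus_sT_{a,s}$, where $s$ is the multiplicity of $\al_k$ subtracted from the highest weight. Over $\fsl_k$ we have $T_{a,s}=\Lambda^{j_a-s}\C^k$ with $s\le1$ if $j_a<k$, and $T_{a,s}=S^s(\C^k)^*$ with $s\le\ell$ if $j_a=k$.

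For $\ell=1$ the next result is due to Chari and Loktev \cite{CL}.

\begin{prop}\label{P:A}
The module $Y=T_1*\dotsm*T_m$ has a filtration by $\fl[z]$-submodules whose subquotients are, up to shifts of degree, the modules $Y_\bs=T_{1,s_1}*\dotsm*T_{m,s_m}$, one for each $\bs=(s_1,\dotsc,s_m)$.
\end{prop}
\begin{proof}
Let $T=\bigotimes_aT_a$, with parameters $c_a$ and with its fusion filtration. As an $\fl[z]$-module it is the direct sum of the modules $T_\bs=\bigotimes_aT_{a,s_a}$. Let $x_j$ be the root vector which sends the $j$-th basis vector of $\C^{k+1}$ to the last one. The $x_j$ commute, and $T_\bs$ is generated by $v_\bs=\bigotimes_ax_{j_a}^{s_a}v_a$.

The \emph{type} of $\bs$ is the sequence $(l_1,\dotsc,l_k,-n)$, where $l_j=\sum_{a:\,j_a=j}s_a$ and $n$ is the number of $a$ with $s_a=2$. Choose a total order on the $\bs$ which refines the lexicographic order on types. For $a<b$ put $\eta_{ab}(\bs)=0$ if $j_a\ne j_b$. If $j_a=j_b$, put
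\begin{align*}
\eta_{ab}(\bs)=0,\ \tfrac12,\ \tfrac32\qquad\text{according as}\qquad|s_a-s_b|=0,\ 1,\ 2.
\end{align*}
The sum $\eta(\bs)=\sum_{a<b}\eta_{ab}(\bs)$ depends only on the type of $\bs$.

\emph{Step 1.} We construct vectors $w_\bs\in v_\bs+\bigoplus_{\bs'<\bs}T_{\bs'}$ of filtration degree at most $d_\bs$, such that the mean of $d_\bs$ over each type is $\eta(\bs)$.

Fix a type. Let $\phi_j$ be a symmetric polynomial in $l_j$ variables, and consider $\prod_jx_j(\phi_j)\,v$, with notation as in \eqref{E:xphi}. In this product $x_j$ can act only on factors with $j_a\ge j$. So the vector has components only in those $T_{\bs'}$ with $(l'_1,\dotsc,l'_k)\le(l_1,\dotsc,l_k)$ lexicographically. If $l'=l$, the component is a fixed nonzero multiple of $\prod_j\phi_j(\bs')\,v_{\bs'}$. Here $\phi_j(\bs')$ is the value of $\phi_j$ on the multiset which contains $c_a$ with multiplicity $s'_a$, for each $a$ with $j_a=j$.

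We need $\phi_k(\bs')$ to vanish when fewer than $n$ entries of $\bs'$ equal $2$. Let $n_s$ be the number of $a$ with $j_a=k$ and $s_a=s$, so that $n_2=n$. Define $\gamma_i(y)$ to be the coefficient of $z^{-1}$ in the expansion at infinity of
\begin{align*}
z^i\prod_{a:\,j_a=k}(z-c_a)\Big/\prod_{r=1}^{l_k}(z-y_r).
\end{align*}
It is symmetric in $y$, of degree at most $i+n_0-n+1$. For a partition $\nu$ with at most $n$ parts, let
\begin{align*}
\Gamma_\nu=\det(\gamma_{\nu_i+2n-i-i'})_{1\le i,i'\le n}.
\end{align*}
Its degree is at most $|\nu|+n_0n$.

Let $S=\{a\mid s'_a=2\}$. At the multiset of $\bs'$, the quotient of the two products above has simple poles at the $c_a$ with $a\in S$ and no other finite poles. So $\gamma_i(\bs')=\sum_{a\in S}\rho_ac_a^i$ with all $\rho_a\ne0$. Therefore $\Gamma_\nu(\bs')=0$ if $|S|<n$. If $|S|=n$, then $\Gamma_\nu(\bs')$ is the Schur polynomial of $\nu$ in $(c_a)_{a\in S}$, times a nonzero number which does not depend on $\nu$. We take $\phi_k$ in the ideal generated by the $\Gamma_\nu$.

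A sequence $\bs'$ of the fixed type divides each set $\{c_a\mid j_a=j\}$ into blocks, according to the value of $s'_a$. The power sums of the variables of $\phi_k$ evaluate to the power sums of block $1$ plus twice those of block $2$. The power sums of block $0$ are determined by those of the other blocks. So let $\psi$ be any polynomial which is symmetric in each block. By taking linear combinations of the vectors above, we obtain a vector of filtration degree at most $\deg\psi+n_0n_2$ with the following properties. It has no components of larger type, and its component in each $T_{\bs'}$ of the fixed type is $\kappa(\bs')\psi(\bs')v_{\bs'}$. The numbers $\kappa(\bs')$ are nonzero and independent of $\psi$.

The invariants of a Young subgroup form a free module over the symmetric polynomials, and the degrees of a homogeneous basis are given by a $q$-multinomial coefficient. Their mean is half the number of pairs of elements in different blocks. Such a basis specializes to a basis of the functions on the ordered partitions, with these block sizes, of a set of distinct numbers. Taking the product over $j$ gives a basis of the functions on our type, for which the mean of $\deg\psi+n_0n_2$ is $\eta(\bs)$. List this basis by increasing degree. By subtracting earlier vectors from later ones, we make the largest elements of their supports distinct. After rescaling, these are the vectors $w_\bs$.

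\emph{Step 2.} The submodules $\bigoplus_{\bs'\le\bs}T_{\bs'}$ induce a filtration of $Y$ by $\fl[z]$-submodules. Its subquotient at $\bs$ is the associated graded module of $T_\bs$, for the filtration induced from $T$. By Step 1, the $d$-th step of this induced filtration contains the $(d-d_\bs)$-th step of the fusion filtration of $T_\bs$. Since $\dim T_\bs$ depends only on the type,
\begin{align}\label{E:moment}
\Sigma(Y)\le\sum_\bs\bigl(\Sigma(Y_\bs)+\eta(\bs)\dim T_\bs\bigr).
\end{align}
If equality holds, the two filtrations agree on every $T_\bs$, and the Proposition follows.

Divide \eqref{E:moment} by $\dim T$. By Lemma \ref{L:pairs}, each side is then the sum over $a<b$ of the same expression for the two modules $T_a,T_b$. So it suffices to prove equality for $m=2$.

\emph{Step 3.} Let $m=2$. Regard $T_1$ and $T_2$ as Schur functors of $(\C^{k+1})^*$. Each is either $\Lambda^i$ with $i\ge1$, which restricts to $\Lambda^i\oplus\Lambda^{i-1}$, or $S^2$, which restricts to $S^2\oplus S^1\oplus S^0$. If one of them is $S^2$ and the other is $\Lambda^i$, then $i\ge2$.

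Let $\sigma(\cdot,\cdot)$ denote the derivative at $q=1$ of a character in Lemma \ref{L:two}, so that its dimension is $\Sigma$ of the fusion product. It is zero if either argument is $\Lambda^0=S^0$. We restrict it to $\fsl_k$ by removing horizontal strips. First,
\begin{align*}
\sigma(\Lambda^i,\Lambda^{i'})\mapsto\sum_{r,r'\in\{0,1\}}\sigma(\Lambda^{i-r},\Lambda^{i'-r'})+
\begin{cases}\Lambda^i\otimes\Lambda^{i-1}&\text{if $i=i'$}\\0&\text{if $i>i'$.}\end{cases}
\end{align*}
The extra term arises because $\sum_{s\ge1}s\,[i-1+s,i-s]=\sigma(\Lambda^i,\Lambda^{i-1})+\Lambda^i\otimes\Lambda^{i-1}$. Second, for $i\ge2$,
\begin{align*}
\sigma(S^2,\Lambda^i)=(2,1^i)&\mapsto(2,1^i)+(2,1^{i-1})+(1^{i+1})+(1^i)\\
&=\sum_{r\in\{1,2\}}\bigl(\sigma(S^r,\Lambda^i)+\sigma(S^r,\Lambda^{i-1})\bigr).
\end{align*}
Third,
\begin{align*}
\sigma(S^2,S^2)&=(3,1)+2(2,2)\\
&\mapsto(3,1)+2(2,2)+(3)+3(2,1)+3(2)+(1,1)+(1)\\
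&=\sigma(S^2,S^2)+2\sigma(S^2,S^1)+\sigma(S^1,S^1)+S^2\otimes S^1+S^1+3S^2.
\end{align*}
In each case the dimension of the terms not involving $\sigma$ is $\sum_\bs\eta(\bs)\dim T_\bs$. So \eqref{E:moment} is an equality.
\end{proof}

\subsection{From $\fso_{2k+1}$ to $\fso_{2k}$}
Let $N=2k+1$, and keep $\ell$ and the $j_a$ from \S\ref{SS:A}. Let $K_a$ be the $\fg[z]$-module $\KR(j_a,1)$ if $j_a<k$, and $\KR(k,\ell)$ if $j_a=k$. Each $K_a$ is a column.

\begin{prop}\label{P:base}
For $K=K_1*\dotsm*K_m$ we have $\tau(K)=\tr(\beta\mid K_1\otimes\dotsm\otimes K_m)$.
\end{prop}
\begin{proof}
The space $\bar K=K/\fg_{-2}[z]K$ is a module for the current algebra of $(\fg_0\oplus\fu)/\fg_{-2}$. This Lie algebra is isomorphic to the parabolic subalgebra $\fl\oplus\bigoplus_j\C x_j$ of $\fsl_{k+1}$, by an isomorphism which matches the simple roots and the $f_i$ and is the identity on $\fsl_k$. After a twist by a character of $\fl$, both $\bar K$ and the module $Y$ of Proposition \ref{P:A} are generated over this current algebra by a highest vector of the same weight.

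The relations \eqref{E:Naoi} do not involve the Cartan matrix. So the ideals $I_i$ of Remark \ref{R:npres} are the same for $K$ and for $Y$, and that remark gives a surjection $Y\to\bar K$. By Proposition \ref{P:A}, $\bar K$ has a filtration by $\fgl_k[z]$-submodules whose subquotients are quotients of the $Y_\bs$. If $\la$ is the highest weight of $K$, the generator indexed by $\bs$ has weight $\mu=\la-\sum_as_a\ep_{j_a}$.

The $\fk[z]$-module $K^{\ge b}/K^{>b}$ is generated by its top $h$-eigenspace, which is $\bar K_b$. It therefore has a filtration whose subquotients $Q_\bs$ are indexed by the $\bs$ with
\begin{align}\label{E:b}
b=\la(h)-\sum_as_a,
\end{align}
and $Q_\bs$ is generated by a highest vector of weight $\mu$.

The simple roots of $\fk$ are $\al_1,\dotsc,\al_{k-1}$ and $\al_+=\ep_{k-1}+\ep_k$. At the first $k-1$ nodes the generator of $Q_\bs$ satisfies the relations \eqref{E:Naoi} of $Y_\bs$. At $\al_+$ it generates a finite-dimensional $\fsl_2[z]$-module, which is a quotient of a local Weyl module. So at that node it satisfies \eqref{E:Naoi} for $\mu_{k-1}+\mu_k$ factors with $\ell_a=1$. Apply Theorem \ref{T:Naoi} to $\fk$, or to its two simple factors if $k=2$. We find that $Q_\bs$ is a quotient of a fusion product for $\fk[z]$, to which each index $a$ contributes as follows. Here $S^\pm$ are the half-spin modules, and $S^+$ belongs to the node $\al_+$.
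\begin{equation*}
\begin{array}{|l|c|c|}\hline
\text{case}&\text{factors}&\text{dimension}\\\hline\hline
j_a<k,\ j_a-s_a\le k-2&C_{j_a-s_a}(V_1)&\dim C_{j_a-s_a}(V_1)\\\hline
j_a=k-1,\ s_a=0&S^+,\,S^-&4^{k-1}\\\hline
j_a=k,\ \ell=2,\ s_a=0&S^+,\,S^+&4^{k-1}\\\hline
j_a=k,\ \ell=2,\ s_a=1&S^+,\,S^-&4^{k-1}\\\hline
j_a=k,\ \ell=2,\ s_a=2&\Lambda_-&\dim\Lambda_-\\\hline
j_a=k,\ \ell=1,\ s_a=0\text{ or }1&S^+\text{ or }S^-&2^{k-1}\\\hline
\end{array}
\end{equation*}
We have $C_j(V)=C_j(V_1)\oplus C_{j-1}(V_1)\otimes V_2$ and
\begin{align*}
\dim C_{k-1}(V_1)=\dim C_k(V_1)-\dim\Lambda_-=4^{k-1}.
\end{align*}
So in every row the last entry is the dimension of the eigenspace of $\beta$ on $K_a$ whose eigenvalue is $s_a$ less than the largest one. The largest eigenvalues add up to $\la(h)$.

It follows that the resulting upper bounds for $\dim Q_\bs$ add up to $\dim K$, so they are all attained. By \eqref{E:b}, $\dim K^{\ge b}/K^{>b}$ is the multiplicity of $b$ as an eigenvalue of $\beta$ on $\bigotimes_aK_a$.
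\end{proof}

\begin{cor}\label{C:tau}
Let $N\ge2k+1$, and let $\la$ be a partition with column lengths $j_1,\dotsc,j_m\le k$. Then
\begin{align*}
\tau(D_N(\la))\ge\tr\bigl(\beta\mid C_{j_1}(V)\otimes\dotsm\otimes C_{j_m}(V)\bigr).
\end{align*}
\end{cor}
\begin{proof}
We use induction on $N$. For $N=2k+1$ this follows from \eqref{E:FoL} and Proposition \ref{P:base} with $\ell=2$. For larger $N$, Proposition \ref{P:fermion} and Lemma \ref{L:super} give $\tau(D_N(\la))\ge\sum_A\tau(D_{N-1}(\la^A))$. The decomposition \eqref{E:Pascal} is compatible with $\beta$, so the trace on the right is the sum over $A$ of the corresponding traces for $\la^A$.
\end{proof}

\section{At $t\to\infty$}

\subsection{The parabolic identity}

\begin{thm}\label{T:main}
Let $\fg=\fso_N$, let $2\le k<N/2$, and let $\fg_0=\fgl_k\oplus\fso_{N-2k}$. For every dominant weight $\la$ in the span of $\ep_1,\dotsc,\ep_k$, the filtration \eqref{E:PBW} satisfies
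\begin{align*}
\ch\gr W(\la)\big|_{p=q}=\sum_{\pi\in\BPQ(u;t_{-\la})}X^{-u^{-1}\wt(\pi)}q^{\deg(\qwt(\pi))},
\end{align*}
where $u=w_0w_0'$.
\end{thm}
\begin{proof}
Write $\la=\sum_a\la^{(a)}$, where each $W(\la^{(a)})$ is a column. If $N\ge2k+2$ then $\la$ is a partition, and we take $\la^{(a)}=\varpi_{j_a}$ for its column lengths $j_a$. If $N=2k+1$ we take fundamental weights. Then
\begin{align*}
\frac{\tau(W(\la))}{\dim W(\la)}\ge\sum_a\bar\beta(W(\la^{(a)})).
\end{align*}
This is Corollary \ref{C:tau} in the first case, and Proposition \ref{P:base} with $\ell=1$ in the second. By Lemmas \ref{L:delta} and \ref{L:column} and Proposition \ref{P:add},
\begin{align*}
\delta(\la)\le\sum_a\Bigl(\la^{(a)}(h)-\tfrac12\bar\beta(W(\la^{(a)}))\Bigr)\le\sum_a\Delta(\la^{(a)})=\Delta(\la).
\end{align*}
Now apply Proposition \ref{P:criterion} and Theorem \ref{T:FM}.
\end{proof}

\subsection{Multiples of fundamental weights}

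\begin{cor}\label{C:CO}
Let $\fg$ be of type $B_n$ or $D_n$. For every node $k$ and every $m\ge0$, the usual PBW filtration satisfies
\begin{align*}
E_{-m\omega_k}(X^{-1};q^{-1};\infty)=\ch\gr W(m\omega_k)\big|_{p=q}.
\end{align*}
\end{cor}
\begin{proof}
The first node, and the spin nodes of $D_n$, are cominuscule and are treated in the appendix of \cite{FM2}. For every other node Theorem \ref{T:main} applies to $\la=m\omega_k$, and by Remark \ref{R:usual} its filtration is the usual one. By Theorem \ref{T:FM} its twisted character is $w_0'E_{-\la}(X^{-1};q^{-1};\infty)$. The spaces $F_d$ are $\fg_0$-stable, so this character is fixed by $w_0'$.
\end{proof}

\begin{ex}
Continue Example \ref{X:D4}, where $\omega_2$ is the highest root of $D_4$. The space $F_1/F_0$ for $W(\omega_2)$ is spanned by $\fg_{-1}v$, $\fg_{-2}v$, and $(\fg_{-2}z)v$. At $X=1$ we have
\begin{align*}
\ch\gr W(\omega_2)=1+(9+q)p+18p^2,\qquad E_{-\omega_2}(1;q^{-1};\infty)=1+9q+19q^2.
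\end{align*}
The mean PBW degree is $46/29=2-\bar\beta/2$. All the inequalities in the proof of Theorem \ref{T:main} are equalities, so the mean PBW degree of $W(m\omega_2)$ is $46m/29$ for every $m$.
\end{ex}

\begin{rem}\label{R:open}
For a weight with columns of different lengths, the filtration in Theorem \ref{T:main} is not the usual one, since root vectors of $\fgl_k$ are not counted. The results of \S\ref{S:mean} apply with $\fg_0=\fh$, and they reduce \eqref{E:CO} for any $\fg$ and $\la$ to the inequality $\delta(\la)\le\sum_i\langle\al_i^\vee,\la\rangle\Delta(\omega_i)$. We have not proved this inequality for general weights of $\fso_N$. Lemma \ref{L:delta} uses that $\fu$ is two-step nilpotent.
\end{rem}

\end{document}
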